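\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newproof{proof}{Proof}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Non-essential arcs in tree-child networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arc of a rooted phylogenetic network is non-essential if every phylogenetic tree that can be embedded in the network can be embedded without it. Linz and Semple showed that the non-essential reticulation arcs of a tree-child network are exactly the first and last rungs of its tight caterpillar ladders. In this paper, we give a short and self-contained proof of their theorem. Using a known encoding, we write the network as a word in which no letter occurs more than twice. The theorem then describes which positions of such a word can be deleted without losing a repetition-free subword, and one short induction settles both implications and both kinds of rung.
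\end{abstract}

\end{frontmatter}

\section{Introduction}

A rooted phylogenetic network describes an evolutionary history in which lineages merge as well as split, and the trees that it displays are the possible histories of its individual genes. A binary network with $r$ reticulations displays at most $2^r$ trees on its leaf set. Normal networks attain this bound~\cite{iersel10,willson12}. In the larger class of tree-child networks~\cite{cardona09}, however, a tree may have several embeddings~\cite{cordue14}, and there may even be an arc that no displayed tree needs. Linz and Semple~\cite{linz22} called such an arc {\it non-essential}. Their main theorem says that a reticulation arc of a tree-child network is non-essential precisely if it is the first or last rung of a configuration called a {\it tight caterpillar ladder}. These ladders have since reappeared in the description of the tree-child networks without $3$-cycles that display the fewest trees~\cite{semple25}.

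The proof in~\cite{linz22}, which is the only one that we know of, grows a ladder from a non-essential arc one reticulation at a time. For this purpose, it introduces nearly-tight and loose ladders, each in two versions, and it excludes the unwanted configurations by comparing restrictions of displayed trees. Growing towards the root and growing away from it require separate case analyses. Apart from preliminaries, the argument takes seven lemmas and a corollary.

In this paper, we prove the same theorem by turning it into a statement about words. We cut the network into paths that end at the leaves and record, along each path, where the departing arcs lead. In the resulting word, a non-essential arc becomes a position whose deletion loses no repetition-free subword, and a tight caterpillar ladder becomes a factor of one of the forms
$$aa,\quad abab,\quad abacbc,\quad abacbdcd,\quad\ldots.$$
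Two operations on words now replace the case analyses. Reversing the word interchanges first and last rungs, so only one of them has to be considered. Deleting both copies of the first letter from such a factor gives the preceding form, so an induction applies and no relaxed ladders are needed.

The encoding is not new. Fuchs et al.~\cite{fuchs21} used words read along paths to count tree-child networks. The words that we read along our paths are the lineage taxon strings of Zhang et al.~\cite{zhang23}, who showed that these strings determine a tree and built tree-child networks from their common supersequences. Recently, Ugurlu and Zhang~\cite{ugurlu26} used this encoding together with switchings to study tree containment in tree-child networks. The correspondence in (\ref{s:encoding}) below should be credited to this line of work; we prove it in full. The factors displayed above are also known, as {\it tangled cords}, in the study of DNA recombination (see~\cite{burns13} and~\cite[Definition 2.4]{guterman26}). What is new here, to our knowledge, is the characterization in Lemma~\ref{l:words} and its application to non-essential arcs. None of our proofs relies on a cited result.

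We proceed as follows. Section~\ref{sec:preliminaries} fixes the terminology and expresses non-essential arcs in terms of switchings. Section~\ref{sec:ladders} recalls tight caterpillar ladders and states the theorem, and Section~\ref{sec:the-proof} proves it.

\section{Preliminaries}\label{sec:preliminaries}

Our terminology for networks is that of~\cite{linz22}. Fix a non-empty finite set~$X$.\\

\noindent{\bf Phylogenetic networks.} A {\it phylogenetic network} $\cN$ on $X$ is a finite acyclic directed graph without parallel arcs whose vertices are of four kinds: a single {\it root}, with no parent and two children; {\it tree vertices}, with one parent and two children; {\it reticulations}, with two parents and one child; and {\it leaves}, with one parent and no child. The leaves are the elements of $X$. If $|X|=1$, the one-vertex graph is also admitted. The arcs that end at reticulations are the {\it reticulation arcs}. A network on $X$ without reticulations is a {\it phylogenetic $X$-tree}, and two such trees are regarded as equal if some isomorphism between them fixes each element of $X$.

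A {\it tree path} is a directed path, possibly with just one vertex, in which no vertex after the first is a reticulation. The network $\cN$ is {\it tree-child} if every vertex outside $X$ has a child that is not a reticulation.\\

\noindent{\bf Embeddings and non-essential arcs.} An {\it embedding} of a phylogenetic $X$-tree $\cT$ in $\cN$ is a subgraph of $\cN$ that is a subdivision of $\cT$. If there is one, then $\cN$ {\it displays} $\cT$. An arc $e$ is {\it non-essential} if every phylogenetic $X$-tree that $\cN$ displays has an embedding that avoids $e$.\\

\noindent{\bf Switchings.} Let $\cN$ be tree-child. A {\it switching} $\cS$ of $\cN$ is obtained by deleting one of the two arcs into each reticulation. Every non-root vertex has one parent in $\cS$, so $\cS$ is a spanning tree directed away from the root. As $\cN$ is tree-child, every vertex outside $X$ keeps a child in $\cS$. The minimal subtree of $\cS$ containing $X$ is an embedding of a phylogenetic $X$-tree, which we denote by $\cT(\cS)$. The vertices of $\cT(\cS)$ are the leaves together with the vertices that have two children in $\cS$.

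\begin{lemma}\label{l:switching}
A reticulation arc $e$ of a tree-child network is non-essential if and only if, for each switching $\cS$, there is a switching $\cS'$ that avoids $e$ and satisfies $\cT(\cS')=\cT(\cS)$.
\end{lemma}

\begin{proof}
Each switching $\cS$ contains an embedding of $\cT(\cS)$. Conversely, an embedding $\cE$ of a phylogenetic $X$-tree $\cT$ has at most one arc into each reticulation. It therefore lies in a switching $\cS$, which can be chosen to avoid $e$ if $\cE$ does. Then $\cE$ is the minimal subtree of $\cS$ containing $X$, and so $\cT=\cT(\cS)$. Thus the displayed trees are those given by switchings, and the trees with an embedding that avoids $e$ are those given by switchings that avoid~$e$.\qed
\end{proof}

\section{Tight Caterpillar Ladders and the Main Theorem}\label{sec:ladders}

Let $k\ge 1$. The {\it caterpillar ladder} $\cC=\langle\ell_0,\ell_1,\ldots,\ell_k\rangle$ consists of a directed path
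\begin{equation}\label{eq:spine}
q_k,\ \ q_{k-1},p_k,\ \ q_{k-2},p_{k-1},\ \ \ldots,\ \ q_1,p_2,\ \ p_1,
\end{equation}
called its {\it spine}, an arc $(p_1,\ell_0)$, and, for each $j\in\{1,2,\ldots,k\}$, two {\it rungs} $(p_j,v_j)$ and $(q_j,v_j)$ and an arc $(v_j,\ell_j)$. Between $q_k$ and $p_1$, the spine lists the pairs $q_{j-1},p_j$ for $j=k,k-1,\ldots,2$. In particular, it is $q_1,p_1$ if $k=1$. The {\it first rung} is $(p_1,v_1)$ and the {\it last rung} is $(q_k,v_k)$.

Now let $\cN$ be a phylogenetic network whose leaves include $\ell_0,\ell_1,\ldots,\ell_k$. Then $\cC$ is a {\it tight caterpillar ladder of $\cN$} if the vertices of $\cC$ can be identified with distinct vertices of $\cN$, each leaf with itself, in such a way that
\begin{enumerate}
\item[(P1)] $\cN$ has a tree path from $p_1$ to $\ell_0$ and, for each $j\ge 1$, from $v_j$ to $\ell_j$;
\item[(P2)] every rung is an arc of $\cN$; and
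\item[(P3)] every arc of the spine is an arc of $\cN$.
\end{enumerate}

\begin{theorem}[Linz and Semple~\cite{linz22}]\label{t:main}
In a tree-child network $\cN$ on $X$, a reticulation arc is non-essential if and only if it is the first or last rung of some tight caterpillar ladder of $\cN$.
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}\label{sec:the-proof}

We begin by associating a word with $\cN$. Lemmas~\ref{l:arcs} and~\ref{l:ladders} translate the two sides of Theorem~\ref{t:main} into properties of this word, and Lemma~\ref{l:words} shows that these properties are equivalent.\\

\noindent{\bf Words.} A {\it subword} of a word $W$ is obtained by deleting any set of positions, and a {\it factor} of $W$ is a run of consecutive positions. Let $\Sigma(W)$ be the set of words without a repeated letter that are subwords of $W$. A position of $W$ is {\it redundant} if deleting it leaves $\Sigma(W)$ unchanged.

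A {\it tangled cord}, or simply a {\it cord}, is a word
\begin{equation}\label{eq:cord}
a_k\,(a_{k-1}a_k)\,(a_{k-2}a_{k-1})\cdots(a_1a_2)\,a_1,
\end{equation}
where $k\ge 1$ and $a_1,a_2,\ldots,a_k$ are distinct letters. In other words, it is the sequence (\ref{eq:spine}) with $p_j$ and $q_j$ both replaced by $a_j$. Two properties can be read off from (\ref{eq:cord}).
\begin{enumerate}
\item[(C1)] The reverse of a cord is a cord.
\item[(C2)] The cords are the words $aa$, together with the words $abaZ$ for which $bZ$ is a cord not containing $a$. Here $a$ and $b$ are letters.
\end{enumerate}

\noindent{\bf The word of a network.} Let $\cN$ be a tree-child network on $X$, and let $n=|X|$. At each non-leaf vertex, choose one arc to a child that is not a reticulation. Call the chosen arcs {\it main arcs} and all other arcs {\it side arcs}. Every reticulation arc is a side arc. Each vertex with two children is the tail of exactly one side arc, and no other vertex is the tail of one.

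The head of a main arc has no other incoming arc. Hence the main arcs divide the vertices of $\cN$ into $n$ disjoint tree paths, each ending at a leaf, and the side arcs are exactly the arcs into the first vertices of these paths. Number the paths $P_1,P_2,\ldots,P_n$ in the order in which their first vertices appear in a topological ordering of $\cN$, and let $x_i$ be the leaf on $P_i$. Then $P_1$ starts at the root, and
\begin{equation}\label{eq:order}
\mbox{if a side arc leads from $P_i$ to $P_j$, then $i<j$.}
\end{equation}

Label each vertex with two children by the index $j$ of the path that its side arc enters, and label each leaf $x_i$ by a new letter $\#_i$. Reticulations receive no label. The {\it word of $\cN$} is obtained by reading the labels along $P_1$, then along $P_2$, and so on. We identify its positions with the labeled vertices. Each $\#_i$ occurs once, and each $j\in\{2,3,\ldots,n\}$ occurs once for every parent of the first vertex of $P_j$. So no letter occurs more than twice.

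For example, let $\cN$ be the ladder $\langle\ell_0,\ell_1,\ell_2\rangle$ itself. If $P_2$ starts at $v_2$ and $P_3$ starts at $v_1$, then the word of $\cN$ is $2\,3\,2\,3\,\#_1\#_2\#_3$. Its redundant positions are the first and the fourth.

\begin{lemma}\label{l:arcs}
Let $W$ be the word of a tree-child network $\cN$. A reticulation arc $e$ of $\cN$ is non-essential if and only if its tail is a redundant position of~$W$.
\end{lemma}

\begin{proof}
A switching consists of all main arcs and, for each $j\ge 2$, any one side arc into $P_j$. So switchings correspond to the ways of selecting one position for each letter of $W$. The positions selected by a switching $\cS$ are the leaves and the tails of the side arcs of $\cS$, that is, the vertices of $\cT(\cS)$. Let $W(\cS)$ be the subword that they spell.

\begin{sublemma}\label{s:encoding}
Two switchings $\cS$ and $\cS'$ satisfy $\cT(\cS)=\cT(\cS')$ if and only if $W(\cS)=W(\cS')$.
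\end{sublemma}

Let $u$ be a non-leaf vertex of $\cT(\cS)$, say on $P_i$ and with label $j$. Its children in $\cT(\cS)$ are the next selected vertex of $P_i$ and the first selected vertex of $P_j$. In $W(\cS)$, these are the position just after $u$ and the position just after $\#_{j-1}$. Since the letters $\#_1,\#_2,\ldots,\#_n$ identify the leaves, $W(\cS)$ determines $\cT(\cS)$.

Conversely, for a vertex $w$ of $\cT(\cS)$, let $m(w)$ be the least index of a leaf at or below $w$ in $\cT(\cS)$. As $\cS$ contains all of the paths, (\ref{eq:order}) shows that $w$ lies on $P_{m(w)}$. In particular, $m$ takes the values $i$ and $j$ on the children of the vertex $u$ above, and the label of $u$ is the larger of the two. So $\cT(\cS)$ determines the path and the label of each of its vertices. It also orders the vertices on each path, by ancestry. Hence $\cT(\cS)$ determines $W(\cS)$, and (\ref{s:encoding}) holds.

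Now let $W'$ be obtained from $W$ by deleting the tail of $e$. By Lemma~\ref{l:switching} and (\ref{s:encoding}), $e$ is non-essential if and only if every subword of $W$ that contains each letter of $W$ exactly once is a subword of $W'$. Every member of $\Sigma(W)$ extends to such a subword, by selecting a position for each missing letter. The condition is therefore equivalent to $\Sigma(W)=\Sigma(W')$.\qed
\end{proof}

\begin{lemma}\label{l:ladders}
Let $W$ be the word of a tree-child network $\cN$. The spines of the tight caterpillar ladders of $\cN$ are exactly the factors of $W$ that spell cords.
\end{lemma}

\begin{proof}
In a tight caterpillar ladder, each $v_j$ has two parents, so the rungs are side arcs. Thus $p_j$ and $q_j$ have a common label $a_j$, and these labels are distinct because the vertices $v_j$ are. As the side arc of each spine vertex is a rung, the arcs of the spine are main arcs. Hence the spine is a subpath of some $P_i$, and so it is a factor of $W$ that spells (\ref{eq:cord}).

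Conversely, take a factor that spells (\ref{eq:cord}), and name its positions as in (\ref{eq:spine}). Each of its letters occurs twice, so it contains no leaf and therefore lies on a single path $P_i$. Only the first vertex of $P_i$ can be unlabeled, so the factor is a subpath of $P_i$. This gives (P3). Taking $v_j$ to be the first vertex of $P_{a_j}$ gives (P2), and taking $\ell_0=x_i$ and $\ell_j=x_{a_j}$ gives (P1). Lastly, all of these vertices are distinct: the indices $i,a_1,a_2,\ldots,a_k$ are distinct by (\ref{eq:order}), and the spine vertices, the reticulations $v_j$, and the leaves have two, one, and zero children, respectively.\qed
\end{proof}

\begin{lemma}\label{l:words}
Let $W$ be a word in which no letter occurs more than twice. A position of $W$ is redundant if and only if it is the first or last position of a factor that spells a cord.
\end{lemma}

\begin{proof}
We use induction on the length of $W$. Let $a$ be the letter in the given position. If $a$ occurs only once, then neither condition holds. Otherwise, by (C1), we may reverse $W$ if necessary and write
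$$W=U\,\underline{a}\,M\,a\,Y,$$
where the given position is underlined and none of the words $U$, $M$, and $Y$ contains $a$. The first occurrence of a letter cannot end a cord. So we have to show that $\underline{a}$ is redundant if and only if $aMaY$ begins with a cord.

\begin{sublemma}\label{s:cancel}
The position $\underline{a}$ is redundant if and only if $\Sigma(MY)=\Sigma(Y)$.
\end{sublemma}

Suppose that $\underline{a}$ is redundant, and let $Z\in\Sigma(MY)$. Then $aZ$ belongs to $\Sigma(W)=\Sigma(UMaY)$. The only $a$ in $UMaY$ is the one just before $Y$, so $Z\in\Sigma(Y)$. Conversely, suppose that $\Sigma(MY)=\Sigma(Y)$. A member of $\Sigma(W)$ that is spelled using $\underline{a}$ has the form $Z'aZ$, where $Z'\in\Sigma(U)$ and $Z\in\Sigma(MY)=\Sigma(Y)$. It is therefore also a subword of $UMaY$. This proves (\ref{s:cancel}), which we now apply according to the length of $M$.

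\begin{enumerate}[(i)]
\item If $M$ is empty, then $\underline{a}$ is redundant and $aMaY$ begins with the cord $aa$.

\item If $M$ is a single letter $b$, then (\ref{s:cancel}) says that $\underline{a}$ is redundant in $W$ if and only if the first position of $bY$ is redundant in $bY$. By induction, this holds if and only if $bY$ begins with a cord. By (C2), this in turn holds if and only if $abaY$ begins with a cord.

\item If $M$ has length at least two, then, by (C2), $aMaY$ does not begin with a cord. Assume that $\underline{a}$ is redundant, so that $\Sigma(MY)=\Sigma(Y)$. Then each letter of $M$ occurs in $Y$, and hence occurs exactly once in each of $M$ and $Y$. Take two letters $b$ and $c$ of $M$, named so that $b$ precedes $c$ in $Y$. The word $cb$ is a subword of $MY$ but not of $Y$, a contradiction.\qed
\end{enumerate}
\end{proof}

It remains to combine the three lemmas.\\

\noindent{\it Proof of Theorem~\ref{t:main}.}
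Let $e$ be a reticulation arc of $\cN$ with tail $u$, and let $W$ be the word of $\cN$. By Lemmas~\ref{l:arcs} and~\ref{l:words}, $e$ is non-essential if and only if $u$ is the first or last position of a factor of $W$ that spells a cord. By Lemma~\ref{l:ladders}, this holds if and only if $u$ is the vertex $q_k$ or the vertex $p_1$ of a tight caterpillar ladder of $\cN$. Since $e$ is the only reticulation arc with tail $u$, this says precisely that $e$ is the last or the first rung of that ladder.\qed

\end{document}
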